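\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{rema}[theo]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\sm}{\mathsf{m}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Vanishing viscosity limit for the FENE dumbbell model\\ with a non-vanishing polymer stress}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\hrule

\begin{abstract}
We prove the inviscid limit for strong solutions of the FENE dumbbell model when the polymer stress stays of order one. The data are large, there is no centre-of-mass diffusion, and every $k>0$ and $s>1+\frac d2$ is allowed. The existence time is uniform in the viscosity $\nu$ and the coupling constant. Solutions converge in $H^s$, and at the rate $\nu$ in $H^{s-2}$. In particular the Euler--FENE system is locally well-posed. The initial distribution is nonnegative and mildly regular in the elongation variable. For $k\le3$ it also satisfies a nondegeneracy condition, which we show cannot be dropped for $k\le1$. When the coupling constant is at most $\nu$, we extend the theorem of Z.~Luo, W.~Luo and Z.~Yin to all subcritical and critical Besov spaces with $1<p<\infty$ and $r<\infty$, and to the whole lifespan of the Euler flow. We also show that their condition $k(p-1)>1$ is sharp.
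\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the limit $\nu\to0$ in the finitely extensible nonlinear elastic (FENE) dumbbell model \cite{Doi}:
\begin{equation}\label{FENE}
\left\{\begin{array}{l}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla P=\kappa\dv\tau,\qquad \dv u=0,\\[1ex]
\partial_t\psi+u\cdot\nabla\psi=\dv_R\big[-\sigma(u)R\psi+\frac12\psi_\infty\nabla_R\frac{\psi}{\psi_\infty}\big],\\[1ex]
\tau=\int_BR\otimes\nabla_R\,\cU\,\psi\,dR .
\end{array}\right.
\end{equation}
Here $x\in\R^d$ with $d\ge2$, $u$ is the velocity and $P$ is the pressure. The function $\psi(t,x,R)$ is the distribution of the elongation $R$, which ranges over the unit ball $B$. There is no flux through $\partial B$. The potential is $\cU=-k\log(1-|R|^2)$ with $k>0$, and $\psi_\infty=e^{-\cU}/\int_Be^{-\cU}dR$. The drag is $\sigma(u)=\nabla u=(\partial_ju_i)_{ij}$, or its antisymmetric part in the co-rotation case. The viscosity $\nu$ and the coupling constant $\kappa$ lie in $[0,1]$.

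Put $h=\psi/\psi_\infty$, $d\mu=\psi_\infty dR$ and $z=1-|R|^2$. Let $\nabla_R^*$ be the adjoint of $\nabla_R$ with respect to $\mu$, and let $\cA=\frac12\nabla_R^*\nabla_R$ and $D_t=\partial_t+u\cdot\nabla$. Then \eqref{FENE} becomes
\begin{equation}\label{sys}
\left\{\begin{array}{l}
D_tu-\nu\Delta u+\nabla P=\kappa\dv\tau(h),\qquad \dv u=0,\\[1ex]
D_th+\cA h=\nabla_R^*(\sigma(u)Rh),\qquad \tau(h)=2k\int_Bz^{-1}R\otimes R\,h\,d\mu,\\[1ex]
(u,h)|_{t=0}=(u_0,h_0).
\end{array}\right.
\end{equation}

For fixed $\nu>0$, local existence for large $k$ is due to B.~Jourdain, T.~Leli\`evre and C.~Le~Bris \cite{JLL} for shear flows, and to H.~Zhang and P.~Zhang \cite{ZZ} in three dimensions. N.~Masmoudi obtained strong solutions for all $k>0$ \cite{M08} and global weak solutions \cite{M13}. W.~Luo and Z.~Yin \cite{LY} developed the Besov theory. Less is known without viscosity. The existence theorem of M.~Renardy \cite{Ren} does not rely on a solvent viscosity, but it excludes the logarithmic potential. Z.~Yao and R.~Yu \cite{YY} constructed global solutions for $\nu=0$, $k>1$ and small data, after adding a centre-of-mass diffusion $\Delta_x\psi$ to the model.

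For the Navier--Stokes equations, the inviscid limit in the topology of the data can be found in \cite{M07} for Sobolev spaces and in \cite{GLY} for $B^s_{p,r}$ with $r<\infty$. It fails for $r=\infty$ \cite{YL}. The work closest to ours is that of Z.~Luo, W.~Luo and Z.~Yin \cite{LLY}. They proved uniform well-posedness and the inviscid limit for \eqref{FENE} in $B^s_{p,r}\times B^{s-1}_{p,r}(\cL^p)$, on a short time interval, when
\begin{equation}\label{old}
\kappa=(1-\epsilon)\nu,\quad 0<\epsilon<1,\quad s>1+\max\{\tfrac12,\tfrac dp\},\quad 2\le p\le r<\infty,\quad k(p-1)>1 .
\end{equation}
They also remark that $p\le r$ may be replaced by $2\le r$. In this scaling the viscosity controls the stress, and the stress disappears in the limit, so that $u$ solves the Euler equations.

Our main result removes the link between $\kappa$ and $\nu$, so that the polymers still act on the limiting fluid. We know of no earlier large-data result for \eqref{FENE} with $\nu=0<\kappa$. There are two obstacles. First, $\dv\tau$ and $\nabla u\,Rh$ each lose a derivative, and these losses cancel in the usual energy only at equilibrium. Second, $\tau$ is singular at $\partial B$. For instance, the elastic modulus $\int z^{-2}d\mu$ is infinite when $k\le1$.

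We overcome both with a divergence-free displacement $\eta(t,x,|R|)$, which solves a Fokker--Planck equation forced by $z^{-1}$ times the linearized velocity. The linearized distribution is a multiple of $\nabla\eta$ plus a harmless remainder. The work of the stress then splits into a null form, of the kind familiar from incompressible elasticity, and a form that is symmetric on every sphere $|R|=\mathrm{const}$. The latter is coercive by Korn's identity and the convexity of $\cU$. The idea of exploiting the sign of a singular memory term is classical in viscoelasticity, see \cite{HR}. For the continuity of the solution map we use frequency weights in the manner of \cite{KT}. For uniqueness in Besov spaces we use a Lagrangian commutator argument in the spirit of \cite{Con}.

Section 2 states the results and Section 3 collects tools. Section 4 contains the linear estimates, of which Proposition \ref{key} is the main one. Solutions are constructed in Section 5, and the limit is taken in Section 6. Section 7 shows that two of the hypotheses are needed.

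\section{Notations and main results}

We write $\cL^q=L^q(B,\mu)$, so that $\|h\|_{\cL^q}$ is the norm given to $\psi$ in \cite{LLY}. Let $\cH=\cL^2$ and $\cV=\{h\in\cH:\nabla_Rh\in\cH\}$. Dilation and mollification show that $C^\infty(\bar B)$ is dense in $\cV$. For a vector field $F\in\cH$, the element $\nabla^*_RF$ of $\cV'$ is $\varphi\mapsto\int F\cdot\nabla_R\varphi\,d\mu$. Inside $B$ it equals $-\dv_RF+2kz^{-1}R\cdot F$.

The nonhomogeneous dyadic blocks in $x$ are $\Delta_j$, $j\ge-1$, and $S_j=\sum_{j'<j}\Delta_{j'}$, as in \cite{BCD}. We set
\[
\|h\|_{B^s_{p,r}(\cL^q)}=\big\|2^{js}\|\Delta_jh\|_{L^p(\cL^q)}\big\|_{\ell^r},\qquad
\|h\|_{\tilde L^\infty_T(B^s_{p,r}(\cL^q))}=\big\|2^{js}\|\Delta_jh\|_{L^\infty_T(L^p(\cL^q))}\big\|_{\ell^r},
\]
and similarly for other target spaces. We identify $H^s$ with $B^s_{2,2}$, and $C_T(Y)$ stands for $C([0,T];Y)$.

All velocities below are Lipschitz in $x$ and have a measure-preserving flow $X(t,\cdot)$. The Fokker--Planck equation is understood along the flow:
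\begin{equation}\label{mild}
(h\circ X)(t)=e^{-t\cA}h_0+\int_0^te^{-(t-t')\cA}\nabla_R^*\big((\sigma(u)Rh)\circ X\big)(t')\,dt' .
\end{equation}
For data in $\cH$ this is the usual variational solution. Constants may always depend on $d,k,s,p,q,r$.

For $K\ge1$, let $\cM_K$ be the set of $h\in W^{2,\infty}_{\rm loc}(B)$ such that
\begin{gather}
h\ge0,\qquad \int_Bh\,d\mu\ge\frac1K,\qquad h+z^{\frac12}|\nabla_Rh|+z^{\frac32}|\nabla_R^2h|\le K,\label{M1}\\
\int_{\partial B}h\,dS\ge\frac1K\qquad\text{if }k\le3.\label{M2}
\end{gather}
The gradient bound gives $h\in C^{1/2}(\bar B)$, so \eqref{M2} makes sense. Every positive function in $C^2(\bar B)$ lies in some $\cM_K$. Put
\[
n=h-1,\qquad Z=(u,n,\sqrt\kappa\,n),\qquad \cZ^s=H^s\times H^{s-1}(\cH)\times H^s(\cH).
\]
For fixed $\kappa>0$, $\|Z\|_{\cZ^s}$ is equivalent to the norm of $(u,n)$ in $H^s\times H^s(\cH)$. Let $\cD_K$ be the set of $(\nu,\kappa,u_0,h_0)$ such that $\nu,\kappa\in[0,1]$, $\dv u_0=0$, $\|Z_0\|_{\cZ^s}\le K$ and $h_0(x,\cdot)\in\cM_K$ for all $x$. Convergence in $\cD_K$ means convergence of $(\nu,\kappa,Z_0)$.

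\begin{theo}\label{th1}
Let $d\ge2$, $k>0$, $s>1+\frac d2$ and $\sigma(u)=\nabla u$. For each $K\ge1$ there is $T=T(K)>0$ such that, for every element of $\cD_K$, system \eqref{sys} has a unique solution with $Z\in C_T(\cZ^s)$. It has the following properties.

(1) (Uniform bounds) $\|Z\|_{C_T(\cZ^s)}+\|n\|_{L^2_T(H^{s-1}(\cV))}\le C(K)$.

(2) (Continuous dependence) The solution map $\cD_K\to C_T(\cZ^s)$ is continuous, jointly in the data and in $(\nu,\kappa)\in[0,1]^2$.

(3) (Inviscid limit) Fix the data and $\kappa\in(0,1]$. Suppose that the solution with $\nu=0$ satisfies $Z^0\in C_{T_*}(\cZ^s)$ for some $T_*<\infty$. Then for small $\nu$ the solution $(u^\nu,h^\nu)$ exists on $[0,T_*]$, and
\[
e_\alpha(\nu):=\|u^\nu-u^0\|_{C_{T_*}(H^{s-\alpha})}+\|h^\nu-h^0\|_{C_{T_*}(H^{s-\alpha}(\cH))}
\]
satisfies $e_0(\nu)\to0$ as $\nu\to0$, and $e_\alpha(\nu)\le C\nu^{\alpha/2}$ for $0\le\alpha\le2$.
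\end{theo}

When $\kappa\le\nu$, no sign condition and no regularity in $R$ are needed.

\begin{theo}\label{th2}
Let $d\ge2$, $1<p,q<\infty$, $1\le r<\infty$ and $k(q-1)>1$. Assume
\begin{equation}\label{range}
s>1+\tfrac dp,\qquad\text{or}\qquad s=1+\tfrac dp\ \text{ and }\ r=1 .
\end{equation}
Let $\sigma(u)$ be either drag, and put $\mathcal B^s=B^s_{p,r}\times B^{s-1}_{p,r}(\cL^q)$. For each $K>0$ there is $T=T(K)>0$ such that \eqref{sys} has a unique solution in $C_T(\mathcal B^s)$ whenever $0\le\kappa\le\nu\le1$, $\dv u_0=0$ and $\|(u_0,h_0)\|_{\mathcal B^s}\le K$. It has the following properties.

(1) (Uniform bounds) $\|(u,h)\|_{\tilde L^\infty_T(\mathcal B^\gamma)}\le C(K,\gamma)\|(u_0,h_0)\|_{\mathcal B^\gamma}$ for every $\gamma\ge s$.

(2) (Continuous dependence) The map $(\nu,\kappa,u_0,h_0)\mapsto(u,h)\in\tilde L^\infty_T(\mathcal B^s)$ is continuous. In particular, continuity in the data is uniform in $(\nu,\kappa)$.

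(3) (Inviscid limit) Suppose that the Euler solution $u^0$ with datum $u_0$ lies in $C_{T_*}(B^s_{p,r})$, with $T_*<\infty$. Then for small $\nu$ the solution exists on $[0,T_*]$. As $\nu\to0$ it converges in $\tilde L^\infty_{T_*}(\mathcal B^s)$ to the solution with $\nu=\kappa=0$.
\end{theo}

\begin{rema}
The choice $q=p$, $\kappa=(1-\epsilon)\nu$ gives conclusions (1)--(3) of \cite[Theorem 2.1]{LLY}. Compared with \eqref{old}, we allow $p<2$, $r<2$, $s\le\frac32$ and the critical index. For each $p$, every $k>0$ is covered by taking $q$ large. For $d=2$ the Euler solution is global \cite{Vis,BCD}, so $T_*$ is arbitrary.
\end{rema}

\begin{theo}\label{th3}
(1) Let $s,p,r$ be as in Theorem \ref{th2}, let $q>1$ with $k(q-1)\le1$, and fix $0<\kappa\le\nu\le1$. For all $K,T,M>0$ there is $0\le h_0\in C_c^\infty(\R^d\times B)$ with $\|(0,h_0)\|_{\mathcal B^s}\le K$ such that no solution with data $(0,h_0)$ satisfies $\|u\|_{L^\infty_T(B^s_{p,r})}\le M$.

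(2) Let $k\le1$, and delete \eqref{M2} from the definition of $\cM_K$. Then Theorem \ref{th1} is false. More precisely, for large $K$ there are no $T,M>0$ such that every element of $\cD_K$ with $\kappa=1$ and $\nu>0$ has a solution with $\|u\|_{L^\infty_T(H^s)}\le M$.
\end{theo}

\begin{rema}
Condition \eqref{M2} is thus absent for $k>3$ and cannot be dropped for $k\le1$. We leave open whether it can be dropped for $1<k\le3$. We do not claim that the derivative bounds in \eqref{M1} are the weakest possible.
\end{rema}

\section{Preliminaries}

A \emph{weight} is a sequence with $1\le\omega_j\le\omega_{j+1}\le\lambda\omega_j$, where $\lambda=2$ unless stated otherwise. Replacing $2^{js}$ by $\omega_j2^{js}$ defines $B^{s,\omega}_{p,r}$, $H^{s,\omega}$, $\cZ^{s,\omega}$ and $\mathcal B^{s,\omega}$. Constants depend on $\omega$ only through $\lambda$. Estimates are first proved for $\min(\omega_j,N)$, so the norms to be absorbed are finite.

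Since $r<\infty$, a convergent sequence in $B^s_{p,r}$ has uniformly small tails. It is therefore bounded in $B^{s,\omega}_{p,r}$ for some weight with $\omega_j\to\infty$. Conversely, such a bound and the convergence of each block imply convergence in $B^s_{p,r}$.

Put $a_j^\sharp=\sum_{j'\ge j-3}\|\Delta_{j'}a\|_{L^p}$. Young's inequality gives $\|\omega_j2^{j\alpha}a_j^\sharp\|_{\ell^r}\le C\|a\|_{B^{\alpha,\omega}_{p,r}}$ for $\alpha>0$.

\begin{lemm}\label{prod}
The following hold, also when one factor takes values in $\cL^q$:
\begin{align}
\|\Delta_j(ab)\|_{L^p}&\le C\big(\|a\|_{L^\infty}b_j^\sharp+\|b\|_{L^\infty}a_j^\sharp\big),\label{p1}\\
\|[\Delta_j,a]\nabla b\|_{L^p}&\le C\big(\|\nabla a\|_{L^\infty}b_j^\sharp+\|\nabla b\|_{L^\infty}a_j^\sharp\big),\label{p2}\\
\|[\Delta_j,a\cdot\nabla]b\|_{L^p}&\le C\big(\|\nabla a\|_{L^\infty}b_j^\sharp+2^j\|b\|_{L^\infty}a_j^\sharp\big)\qquad\text{if }\dv a=0.\label{p3}
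\end{align}
If $s>1+\frac d2$ and $0\le\alpha\le s-1$, then, also when one factor takes values in $\cH$,
\begin{equation}\label{p4}
\|ab\|_{H^\alpha}\le C\|a\|_{H^{s-1}}\|b\|_{H^\alpha},\qquad
\big\|2^{j\alpha}\|[\Delta_j,a]\nabla b\|_{L^2}\big\|_{\ell^2}\le C\|a\|_{H^s}\|b\|_{H^\alpha}.
\end{equation}
\end{lemm}
\begin{proof}
Estimate \eqref{p1} follows from $\Delta_j(S_{j-3}a\,S_{j-3}b)=0$. The term $[\Delta_j,S_{j-3}a]\nabla b$ involves only the blocks $\Delta_{j'}b$ with $|j'-j|\le2$, and the mean value theorem bounds it by $C\|\nabla a\|_{L^\infty}b^\sharp_j$. The two terms containing $a-S_{j-3}a$ are bounded by H\"older's inequality, after moving the divergence outside in the case of \eqref{p3}. For \eqref{p4} see \cite[Chapter 2, in particular Lemma 2.100]{BCD}. Its $\cH$-valued form follows by integration in $R$.
\end{proof}

The next lemma handles the pressure in Lagrangian coordinates.

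\begin{lemm}\label{conj}
Assume $1<p<\infty$ and \eqref{range}. Let $\mathcal R$ be a Fourier multiplier that is homogeneous of degree $0$ and smooth away from the origin. Let $X_1,X_2$ be $C^1$ maps of $\R^d$ with $|\nabla X_i-I|\le\frac12$ and $X_1-X_2\in W^{1,p}$. Then
\[
\|(\mathcal Rf_1)\circ X_1-(\mathcal Rf_2)\circ X_2\|_{L^p}\le C\|f_1\circ X_1-f_2\circ X_2\|_{L^p}+C\|X_1-X_2\|_{W^{1,p}}\|f_2\|_{B^{s-1}_{p,r}} .
\]
\end{lemm}
\begin{proof}
We first show that $\|[w\cdot\nabla,\mathcal R]\Delta_jf\|_{L^p}\le C\|w\|_{W^{1,p}}\|\Delta_jf\|_{L^\infty}$. For the part $w-S_{j-3}w$, whose $L^p$ norm is at most $C2^{-j}\|w\|_{W^{1,p}}$, estimate the two terms separately. For the part $S_{j-3}w$, which vanishes if $j\le2$, the multiplier may be cut off to $|\xi|\sim2^j$. Its kernel $K_j$ then satisfies $\||x|K_j\|_{L^1}\le C2^{-j}$, and the commutator is at most $C2^{-j}\|\nabla w\|_{L^p}\|\nabla\Delta_jf\|_{L^\infty}$. Summing in $j$ gives
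\[
\|[w\cdot\nabla,\mathcal R]f\|_{L^p}\le C\|w\|_{W^{1,p}}\|f\|_{B^0_{\infty,1}} .
\]
Let $Y_\vartheta=X_2+\vartheta(X_1-X_2)$ and $w_\vartheta=(X_1-X_2)\circ Y_\vartheta^{-1}$. For $\phi\in C_c^\infty$,
\[
\frac d{d\vartheta}\Big(\big(\mathcal R(\phi\circ Y_\vartheta^{-1})\big)\circ Y_\vartheta\Big)=\big([w_\vartheta\cdot\nabla,\mathcal R](\phi\circ Y_\vartheta^{-1})\big)\circ Y_\vartheta .
\]
Fix $p_1\in(\max(p,d),\infty)$. Then $B^{s-1}_{p,r}\hookrightarrow B^{d/p_1}_{p_1,1}\hookrightarrow B^0_{\infty,1}$. The middle space is invariant under bi-Lipschitz maps, by interpolation between $L^{p_1}$ and $W^{1,p_1}$. Integrate over $\vartheta\in[0,1]$ and extend the resulting bound by density to $\phi=f_2\circ X_2$. The boundedness of $\mathcal R$ on $L^p$ accounts for $f_1\circ X_1-\phi$.
\end{proof}

The stress is controlled by inequalities of the type introduced in \cite{M08}.

\begin{lemm}\label{hardy}
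If $k(q-1)>1$, then $|\tau(h)|\le C\|h\|_{\cL^q}$. For every $k>0$ we have $z^{-1}\in\cV'$ and
\[
|\tau(h)|^2\le C\|z^{-\frac12}h\|_{\cH}^2\le C\|h\|_{\cH}\|h\|_{\cV}.
\]
\end{lemm}
\begin{proof}
We always have $z^{-1}\in\cL^1$, and $z^{-1}\in\cL^{q'}$ exactly when $k(q-1)>1$. It remains to test the identity $\nabla_R^*R=2kz^{-1}-2k-d$ against $h^2$.
\end{proof}

\begin{lemm}\label{semi}
Let $[\,\cdot\,]$ be the $C^{1/2}(\bar B)$ seminorm. For $1\le q\le\infty$ the semigroup $e^{-t\cA}$ is contractive on $\cL^q$, and
\begin{gather*}
\|e^{-t\cA}\nabla_R^*F\|_{\cL^q}\le Ct^{-\frac12}\|F\|_{\cL^q},\qquad [e^{-t\cA}\nabla_R^*F]\le Ct^{-\frac34}\|F\|_{\cL^\infty},\\
[e^{-t\cA}f]+t^{-\frac14}\|e^{-t\cA}f-f\|_{\cL^\infty}\le C[f].
\end{gather*}
\end{lemm}
\begin{proof}
Since $\psi_\infty^{1/k}$ is concave, $(\bar B,|\cdot|,\mu)$ is an $RCD^*(0,d+k)$ space. This follows from the results on weighted spaces and on stability in \cite[Section 3]{EKS}, applied to balls of radius tending to $1$. Its Sobolev space is $\cV$ and its Laplacian is $-2\cA$. By \cite[Theorem 1.1 and Corollary 1.1]{JLZ}, the symmetric Markov kernel $p_t$ of $e^{-t\cA}$ satisfies
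\[
p_t(R,R')+\sqrt t\,|\nabla_Rp_t(R,R')|\le\frac{C}{\mu(B(R,\sqrt t))}\,e^{-|R-R'|^2/(Ct)} .
\]
The measure $\mu$ is doubling. Schur's test therefore gives $\|\nabla_Re^{-t\cA}\|_{\cL^q\to\cL^q}\le Ct^{-1/2}$ and the same bound for the adjoint. Hence $\|\nabla_Re^{-t\cA}\nabla_R^*F\|_{\cL^\infty}\le Ct^{-1}\|F\|_{\cL^\infty}$, and the second estimate follows by interpolation.

Integrating $p_t$ and $\nabla_Rp_t$ against $f(R')-f(R)$ gives $|e^{-t\cA}f-f|\le Ct^{1/4}[f]$ and $|\nabla_Re^{-t\cA}f|\le Ct^{-1/4}[f]$. These bound the H\"older quotients at distances above and below $\sqrt t$, respectively.
\end{proof}

In particular, \eqref{mild} is uniquely solvable in $\cL^q$ on each trajectory.

\section{Linear problem and a priori estimates}

We begin with the estimates that suffice when $\kappa\le\nu$. Let $\mathbb P$ be the Leray projector and $\Pi(v,u)=\nabla(-\Delta)^{-1}\dv(v\cdot\nabla u)$. For a given divergence-free $v$, consider
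\begin{equation}\label{lin}
\left\{\begin{array}{l}
\partial_tu+v\cdot\nabla u-\nu\Delta u=\Pi(v,u)+\kappa\mathbb P\dv\tau(h),\qquad\dv u=0,\\[1ex]
\partial_th+v\cdot\nabla h+\cA h=\nabla_R^*(\sigma(v)Rh+G)+F .
\end{array}\right.
\end{equation}
We write $\|\cdot\|_\omega$ for the norm of $\tilde L^\infty_T(B^{s,\omega}_{p,r})$ on velocities, and for that of $\tilde L^\infty_T(B^{s-1,\omega}_{p,r}(\cL^q))$ on $h,F,G$. The subscript $1$ means $\omega\equiv1$.

\begin{lemm}\label{besov}
Let $s,p,q,r,\nu,\kappa$ be as in Theorem \ref{th2}, and let $T\le1$. If the data and $v,F,G$ have finite norms, then \eqref{lin} has a unique solution, and
\begin{align}
\|h\|_\omega&\le\|h_0\|_\omega+C\sqrt T\big(\|v\|_1\|h\|_\omega+\|v\|_\omega\|h\|_1+\|G\|_\omega\big)+T\|F\|_\omega,\label{b1}\\
\|u\|_\omega&\le C\big(\|u_0\|_\omega+\|h\|_\omega\big)+CT\big(\|v\|_1\|u\|_\omega+\|v\|_\omega\|u\|_1\big).\label{b2}
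\end{align}
Estimate \eqref{b1} also holds with $L^\infty_T$ in place of $\tilde L^\infty_T$.
\end{lemm}
\begin{proof}
Apply $\Delta_j$ to the second equation and use Duhamel's formula along the flow of $v$. By Lemma \ref{semi}, with all norms taken in $L^p(\cL^q)$,
\[
\|\Delta_jh(t)\|\le\|\Delta_jh_0\|+\int_0^t\Big(\frac{C\|\Delta_j(\sigma(v)Rh+G)\|}{\sqrt{t-t'}}+\|[\Delta_j,v\cdot\nabla]h\|+\|\Delta_jF\|\Big)dt'.
\]
Since $s-1>0$ and $B^{s-1}_{p,r}\hookrightarrow L^\infty$, both forms of \eqref{b1} follow from \eqref{p1} and \eqref{p3}.

If $1<p<\infty$ and $f$ has spectrum in $|\xi|\sim2^j$, then $-\int\Delta f\,|f|^{p-2}f\ge c4^j\|f\|_{L^p}^p$, see \cite[Appendix]{Dan}. So for $j\ge0$ the contribution of the stress to $\|\Delta_ju(t)\|_{L^p}$ is at most
\[
C\kappa2^j\int_0^te^{-c\nu4^j(t-t')}\|\Delta_j\tau(h)\|_{L^p}dt'\le C2^{-j}\|\Delta_jh\|_{L^\infty_T(L^p(\cL^q))},
\]
by $\kappa\le\nu$ and Lemma \ref{hardy}. For $j=-1$ the final bound is immediate. The transport commutator is bounded by \eqref{p2}. For $\Delta_j\Pi$ with $j\ge0$, use $\dv(v\cdot\nabla u)=\tr(\nabla v\nabla u)$ and \eqref{p1}. For $j=-1$, use $\|\Pi(v,u)\|_{L^p}=\|\Pi(u,v)\|_{L^p}\le C\|\nabla v\|_{L^\infty}\|u\|_{L^p}$. This proves \eqref{b2}. The last inequality also gives uniqueness in $L^p$. Existence follows from the estimates by regularizing the coefficients and the data in $x$.
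\end{proof}

In the rest of this section $\sigma(u)=\nabla u$, $\dv u=0$, and $h=1+n$ solves \eqref{mild}. We put $L=D_t+\cA$. Apply $\Delta_j$ to $Ln=\nabla_R^*(\nabla u\,R(1+n))$ and test against $\Delta_jn$. By \eqref{p1} and \eqref{p3}, for $\alpha>0$,
\begin{equation}\label{fp}
\begin{split}
\frac d{dt}\|n\|^2_{H^{\alpha,\omega}(\cH)}+\frac12\|\nabla_Rn\|^2_{H^{\alpha,\omega}(\cH)}
&\le C(1+\|\nabla u\|_{L^\infty}^2)\|n\|^2_{H^{\alpha,\omega}(\cH)}\\
&\quad+C(1+\|n\|^2_{L^\infty(\cH)})\|u\|^2_{H^{\alpha+1,\omega}} .
\end{split}
\end{equation}
This estimate loses one derivative of $u$. To recover it we need pointwise information on $h$.

\begin{lemm}\label{micro}
If $|\nabla u|\le M$ on $[0,T]$ and $h_0(x,\cdot)\in\cM_K$ for all $x$, then $h(t,x,\cdot)\in\cM_{K'}$ for all $x$ and $t\le T$, where $K'=K'(K,M,T)$.
\end{lemm}
\begin{proof}
On a trajectory the equation reads $\partial_th+\cA h=\nabla_R^*(A(t)Rh)$, with $|A|\le M$ and $\tr A=0$. Testing against $1$ and against the negative part of $h$ shows that the mass is conserved and that $h\ge0$. Formula \eqref{mild} and Lemma \ref{semi} give, in this order,
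\begin{equation}\label{hold}
\|h(t)\|_{\cL^\infty}\le C,\qquad[h(t)]\le C,\qquad\|h(t)-h(t')\|_{\cL^\infty}\le C|t-t'|^{\frac14}.
\end{equation}

Fix $(t_0,R_0)$ and let $\ell=(1-|R_0|)/2$. By \eqref{hold}, the function
\[
\tilde h(t,Y)=\ell^{-\frac12}\big(h(t_0+\ell^2t,R_0+\ell Y)-h(t_0,R_0)\big)
\]
is bounded for $|Y|<1$ and $\max(-1,-t_0/\ell^2)\le t\le0$. It solves $\partial_t\tilde h-\frac12\Delta\tilde h=b\cdot\nabla\tilde h+c\tilde h+e$, where
\[
b=-\ell\big(\tfrac12\nabla_R\,\cU+AR\big),\qquad c=\ell^2AR\cdot\nabla_R\,\cU,\qquad e=\ell^{-\frac12}c\,h(t_0,R_0).
\]
These coefficients and all their $Y$-derivatives are bounded independently of $(t_0,R_0)$. If the cylinder reaches the initial time, the initial value is bounded in $W^{2,\infty}$ by \eqref{M1}. Interior estimates for the heat equation therefore bound $\nabla\tilde h$ and $\nabla^2\tilde h$ at $t=0$ on $|Y|<\frac12$. Scaling back gives \eqref{M1}.

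It remains to propagate \eqref{M2}. By \eqref{hold} it persists, with $2K$ in place of $K$, up to a time $t_1>0$. The lower bound on the mass and the upper bound on $h$ give $\delta_0>0$ such that $\max_{z\ge\delta_0}h(t)\ge1/(2K)$ for every $t$. By the interior parabolic Harnack inequality, $h\ge c_\delta>0$ on $[t_1/2,T]\times\{z\ge\delta\}$ for each $\delta>0$. Fix $\gamma\in(\max(0,1-k),1)$. Then $z^\gamma\in\cV$ has no flux through $\partial B$, and
\[
\cA z^\gamma=-2\gamma(\gamma+k-1)|R|^2z^{\gamma-2}+d\gamma z^{\gamma-1}.
\]
On $[t_1/2,T]\times\{z<\delta\}$ put $\underline h=z^\gamma-\delta^\gamma+4\delta^\gamma(t-t_1/2)/t_1$. For small $\delta$ we have $|\underline h|\le1$ and
\[
\partial_t\underline h+\cA\underline h-\nabla_R^*(AR\underline h)\le1-cz^{\gamma-2}+Cz^{-1}\le0 .
\]
Also $c_\delta\underline h\le h$ when $t=t_1/2$ or $z=\delta$. Testing against $(c_\delta\underline h-h)_+$ and using Gronwall's inequality gives $h\ge c_\delta\underline h$. Hence $h\ge c_\delta\delta^\gamma$ on $\partial B$ for $t\ge t_1$.
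\end{proof}

Until the end of the section, $\|\cdot\|$ is the norm of $L^2(dx)$ or $L^2(dx\,d\mu)$, and $\iint$ is the integral with respect to $dx\,d\mu$. The symbols $\|\cdot\|_\cV$, $\|\cdot\|_{\cV'}$ and $\langle\cdot,\cdot\rangle$ refer to $L^2_x(\cV)$ and its dual. We call $\theta(t,x,R)$ a \emph{multiplier} if
\[
D_t\theta=\nabla_R^*J+\beta\qquad\text{with}\qquad|\theta|+z^{\frac12}\big(|\nabla_R\theta|+|J|+|\beta|\big)\le C .
\]
Multiplication by a polynomial in $R$ preserves this class.

\begin{lemm}\label{mult}
Under the hypotheses of Lemma \ref{micro}, $h$ and $z\partial_{R_i}h$ are multipliers. Let $\theta$ be a multiplier, and let $\phi,\varphi\in L^2_TL^2_x(\cV)$ with $L\phi,L\varphi\in L^2_TL^2_x(\cV')$. Put $\mathfrak e=\|z^{-1/2}\phi\|\,\|\varphi\|_\cV+\|\phi\|_\cV\|z^{-1/2}\varphi\|$. Then
\begin{gather}
\|\theta\phi\|_\cV\le C\|\phi\|_\cV,\qquad|\langle[L,\theta]\phi,\varphi\rangle|\le C\mathfrak e,\label{m1}\\
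\frac d{dt}\iint\theta\phi\varphi+\iint\theta\,\nabla_R\phi\cdot\nabla_R\varphi=\langle L\phi,\theta\varphi\rangle+\langle L\varphi,\theta\phi\rangle+O(\mathfrak e).\label{m2}
\end{gather}
\end{lemm}
\begin{proof}
We have $D_th=\nabla_R^*J_0$ with $J_0=\nabla u\,Rh-\frac12\nabla_Rh=O(z^{-1/2})$, so $h$ is a multiplier. Inside $B$, \eqref{M1} gives $|D_th|\le Cz^{-3/2}$. For $\zeta\in C^\infty(\bar B)$,
\[
\int z\partial_{R_i}h\,\zeta\,d\mu=\int h\big(2(k+1)R_i\zeta-z\partial_{R_i}\zeta\big)d\mu .
\]
Apply $D_t$ and integrate the second term by parts. There is no boundary term, and we obtain
\[
2(k+1)\int J_0\cdot\nabla_R(R_i\zeta)\,d\mu-\int zD_th\,\partial_{R_i}\zeta\,d\mu .
\]
Together with \eqref{M1}, this shows that $z\partial_{R_i}h$ is a multiplier.

The first bound in \eqref{m1} follows from Lemma \ref{hardy}. The second follows from
\[
\langle[L,\theta]\phi,\varphi\rangle=\iint\Big(J\cdot\nabla_R(\phi\varphi)+\beta\phi\varphi+\tfrac12\nabla_R\theta\cdot(\phi\nabla_R\varphi-\varphi\nabla_R\phi)\Big).
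\]
This identity is checked in Lagrangian coordinates for functions smooth in $(t,R)$, and it extends by density. Finally,
\[
\frac d{dt}\iint\theta\phi\varphi+\iint\nabla_R(\theta\phi)\cdot\nabla_R\varphi=\langle L(\theta\phi),\varphi\rangle+\langle L\varphi,\theta\phi\rangle,
\]
which gives \eqref{m2}.
\end{proof}

We now show that the linearized system loses no derivative, even when $\nu=0$.

\begin{prop}\label{key}
Let $s_0>1+\frac d2$ and $\nu,\kappa\in[0,1]$. Assume that $h_0(x,\cdot)\in\cM_K$ for all $x$, and that $\|u\|_{H^{s_0}}+\sqrt\kappa\|n\|_{H^{s_0}(\cH)}\le M$ on $[0,T]$. Let $v\in C_T(H^2)$ and $g\in C_T(L^2(\cH))\cap L^2_T(L^2(\cV))$ solve
\begin{equation}\label{lin2}
\left\{\begin{array}{l}
D_tv-\nu\Delta v+\nabla\pi=\kappa\dv\tau(g)+f,\qquad\dv v=0,\\[1ex]
Lg=\nabla_R^*(\nabla v\,Rh)+F .
\end{array}\right.
\end{equation}
Then for $t\le T$, with $C=C(K,M,T,s_0)$ independent of $\nu$ and $\kappa$,
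\[
\|v(t)\|^2+\kappa\|g(t)\|^2\le C\Big(\|v(0)\|^2+\kappa\|g(0)\|^2+\int_0^t\big(\|f\|^2+\kappa\|F\|^2_{\cV'}\big)dt'\Big).
\]
\end{prop}
\begin{proof}
\textbf{Step one. Auxiliary unknowns.}
For a matrix $Y$ put
\[
\Xi[Y]=2k\,YR\cdot R,\qquad\Theta[Y]=\Xi[Y]\,h-z\,YR\cdot\nabla_Rh .
\]
The coefficients of $\Xi$ and $\Theta$ are multipliers. Moreover
\begin{equation}\label{ids}
Y:\tau(g)=\int z^{-1}\Xi[Y]\,g\,d\mu,\qquad\nabla_R^*(YRh)=z^{-1}\Theta[Y]\quad\text{if }\tr Y=0 .
\end{equation}
Define a vector field $\eta(t,x,R)$ and a trace-free matrix $E(t,x)$ by
\[
L\eta=z^{-1}v+\eta\cdot\nabla u,\qquad D_tE=\nabla v,\qquad\eta(0)=0,\quad E(0)=0 .
\]
We have $z^{-1}\in\cV'$, and multiplication by $\nabla u$ is bounded on $H^1$ by \eqref{p4}. So the first problem has a unique solution in $C_T(H^1(\cH))\cap L^2_T(H^1(\cV))$. By uniqueness it is radial in $R$. Its $x$-gradient $W=\nabla\eta$ satisfies
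\begin{equation}\label{W}
LW=z^{-1}\nabla v+\Gamma,\qquad\Gamma=\nabla(\eta\cdot\nabla u)-W\nabla u,\qquad\|\Gamma\|\le C(\|\eta\|+\|W\|).
\end{equation}
Since $\tr\Gamma=0$, we get $\dv\eta=\tr W=0$. Set
\[
\rho=g-\Theta[W],\qquad Q=zW-E\ \text{ if }k\le3,\qquad Q=W-z^{-1}E\ \text{ if }k>3 .
\]
In both cases $\|E\|\le\|W\|+\|Q\|$. Note that $z^{-1}\in\cV$ when $k>3$. By \eqref{ids} and \eqref{W}, $\nabla v$ cancels from the equations of $\rho$ and $Q$:
\begin{equation}\label{good}
L\rho=F-\Theta[\Gamma]-[L,\Theta]W,\qquad
LQ=\begin{cases}z\Gamma+[L,z]W,&k\le3,\\ \Gamma-E\,\cA(z^{-1}),&k>3.\end{cases}
\end{equation}

Let $\mathcal N=\|W\|^2+\|\rho\|^2+\|Q\|^2+\|\eta\|^2$, and let $\mathcal G$ be the same sum for the $R$-gradients. We write $a\simeq b$ if for every $\varepsilon>0$
\[
|a-b|\le\varepsilon\mathcal G+C_\varepsilon\big(\mathcal N+\|v\|^2+\|F\|_{\cV'}^2\big).
\]
By Lemma \ref{hardy}, $\mathfrak e\simeq0$ whenever $\phi$ and $\varphi$ are components of $W,\rho,Q,\eta$. Thus \eqref{m1}, \eqref{good} and the equation of $\eta$ give
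\begin{equation}\label{small}
\frac d{dt}\|\phi\|^2+\|\nabla_R\phi\|^2\simeq0\quad\text{for }\phi=\rho,Q,\eta,\qquad\text{and}\qquad\langle L\rho,\Xi[W]\rangle\simeq0 .
\end{equation}

\textbf{Step two. The work of the stress.}
Consider the bilinear form
\[
\sm[Y,Y']=\Xi[Y]\,\Theta[Y']-2kz\,h\;R\cdot YY'R ,
\]
whose coefficients are multipliers. Let $Y,Y'$ be constant trace-free matrices. Let $\chi=\chi(z)$ be such that $\chi/z\in\cV$. Test the second identity of \eqref{ids}, written for $Y'$, against $\chi z^{-1}\Xi[Y]=\chi\,YR\cdot\nabla_R\,\cU$. Since $\nabla_R^2\,\cU=2kz^{-1}I+4kz^{-2}R\otimes R$, we find
\begin{equation}\label{form}
\int\frac\chi{z^2}\,\sm[Y,Y']\,d\mu=\int h\Big(\frac{2k\chi}{z}\,YR\cdot Y'R+\frac{4k}{z^2}(\chi-z\chi')(YR\cdot R)(Y'R\cdot R)\Big)d\mu .
\end{equation}
The right side is symmetric in $Y,Y'$, and $\chi\in C_c^\infty(0,1)$ is arbitrary. Hence the mean of $\sm$ over each sphere $|R|=\mathrm{const}$ is a symmetric form on trace-free matrices.

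Inserting $g=\Theta[W]+\rho$ into \eqref{ids} gives
\begin{equation}\label{work}
\int\nabla v:\tau(g)\,dx=\iint z^{-1}\sm[\nabla v,W]+\iint z^{-1}\Xi[\nabla v]\,\rho+I_0,
\end{equation}
where $I_0=2k\iint hR_iR_l\,\partial_jv_i\,\partial_l\eta_j$. As $\dv\eta=0$, integration by parts in $x_j$ yields
\begin{equation}\label{null}
\kappa|I_0|=2k\kappa\Big|\iint R_iR_l\,\partial_jh\;v_iW_{jl}\Big|\le C\kappa\|\nabla n\|_{L^\infty(\cH)}\|v\|\|W\|\le C\sqrt\kappa\,\|v\|\|W\| .
\end{equation}
The matrix $W$ is radial and trace-free, so in the first term of \eqref{work} we may replace $\sm$ by its symmetric part. Let $W'$ be the radial derivative of $W$. Substitute $z^{-1}\nabla v=LW-\Gamma$ and apply \eqref{m2} and \eqref{small}. This gives
\begin{equation}\label{work2}
\begin{split}
2\iint z^{-1}\sm[\nabla v,W]&\simeq\frac d{dt}\iint\sm[W,W]+\iint\sm[W',W'],\\
\iint z^{-1}\Xi[\nabla v]\,\rho&\simeq\frac d{dt}\iint\Xi[W]\rho+\iint\Xi[\partial_{R_i}W]\,\partial_{R_i}\rho .
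\end{split}
\end{equation}

\textbf{Step three. Coercivity.}
We claim that
\begin{equation}\label{coer}
\begin{split}
\iint\sm[W,W]&\ge c\|W\|^2-C\|Q\|^2,\\
\iint\sm[W',W']&\ge c\|\nabla_RW\|^2-C\big(\|Q\|_\cV^2+\|W\|^2\big).
\end{split}
\end{equation}
By Lemma \ref{micro}, $0\le h\le K'$ and $\int h\,d\mu\ge1/K'$. The measure of $\{|YR|\le\varepsilon|Y|\}$ tends to $0$ with $\varepsilon$, uniformly in $Y\ne0$. Therefore
\begin{equation}\label{mom}
\int h\,|YR|^2d\mu\ge c|Y|^2 .
\end{equation}

Let $k>3$. Then \eqref{form} with $\chi=1$ gives $\iint z^{-2}\sm[E,E]\ge c\|E\|^2$. Since $\sm$ is bounded and $W=z^{-1}E+Q$, the first inequality in \eqref{coer} follows. The second follows from $\|\nabla_RW\|\le C\|E\|+\|Q\|_\cV$.

Let $k\le3$. Using \eqref{M2}, the argument for \eqref{mom} gives $\int_{\partial B}h\,(YR\cdot R)^2dS\ge c|Y+Y^T|^2$. We also have $[h]\le C$ and $z|\nabla_Rh|\le Cz^{1/2}$. So the spherical mean $\overline{\sm}$ satisfies
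\[
\overline{\sm}[Y,Y]\ge c|Y+Y^T|^2-Cz^{\frac12}|Y|^2 .
\]
For divergence-free $\xi\in H^1$, Korn's identity reads $\|\nabla\xi+\nabla\xi^T\|^2=2\|\nabla\xi\|^2$. Hence there is $\delta\in(0,1)$ such that
\begin{equation}\label{korn}
\int\overline{\sm}[\nabla\xi,\nabla\xi]\,dx\ge c\|\nabla\xi\|^2\qquad\text{on every sphere with }z\le\delta .
\end{equation}
Apply this to the radial derivative of $\eta$. Where $z>\delta$, use instead $z\nabla_RW=\nabla_RQ-W\nabla_Rz$. This proves the second inequality in \eqref{coer}.

For the first, take $\chi=\min(1,z/\delta)$. Then $\chi-z\chi'\ge0$ and $1\le\chi/z\le1/\delta$. By \eqref{form} and \eqref{mom}, $\iint\chi z^{-2}\sm[E,E]\ge c\|E\|^2$. As $W=z^{-1}(E+Q)$ and $z^{-1}\in\cL^1$, we get
\[
\iint\chi\,\sm[W,W]\ge c\|E\|^2-C\|z^{-\frac12}Q\|^2,\qquad\iint\chi|W|^2\le C\big(\|E\|^2+\|z^{-\frac12}Q\|^2\big).
\]
Also $\iint(1-\chi)\sm[W,W]\ge c\iint(1-\chi)|W|^2$ by \eqref{korn}. Together these give
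\[
\iint\sm[W,W]\ge c\big(\|W\|^2+\|E\|^2\big)-C\|z^{-\frac12}Q\|^2 .
\]
Split the last integral at $z=\varepsilon$, and use $Q=zW-E$ where $z<\varepsilon$. This yields
\[
\|z^{-\frac12}Q\|^2\le\varepsilon^{-1}\|Q\|^2+2\varepsilon\|W\|^2+C\varepsilon^k\|E\|^2 .
\]
A small $\varepsilon$ completes the proof of \eqref{coer}.

\textbf{Step four. The energy.}
Put
\[
\mathcal E=\|v\|^2+\kappa\iint\big(\sm[W,W]+2\,\Xi[W]\rho\big)+\kappa\Lambda\big(\|\rho\|^2+\|Q\|^2+\|\eta\|^2\big).
\]
By \eqref{coer} we can fix $\Lambda$ so large that $\mathcal E$ is comparable to $\|v\|^2+\kappa\mathcal N$, and that
\[
\iint\big(\sm[W',W']+2\,\Xi[\partial_{R_i}W]\partial_{R_i}\rho\big)+\Lambda\|\nabla_R(\rho,Q,\eta)\|^2\ge c\,\mathcal G-C\mathcal N .
\]
The equation of $v$ gives $\frac d{dt}\|v\|^2\le-2\kappa\int\nabla v:\tau(g)\,dx+2\|f\|\|v\|$. Combine this with \eqref{small} and \eqref{work}--\eqref{work2}, and choose $\varepsilon$ so small that $\varepsilon\mathcal G$ is absorbed. Since $\kappa\le1$, we obtain
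\[
\frac d{dt}\mathcal E\le C\big(\mathcal E+\|f\|^2+\kappa\|F\|^2_{\cV'}\big).
\]
Finally, $\mathcal E(0)=\|v(0)\|^2+\kappa\Lambda\|g(0)\|^2$ and $\|g\|\le\|\rho\|+C\|W\|$. Gronwall's inequality ends the proof.
\end{proof}

\section{Local well-posedness}

\begin{prop}\label{loc1}
The existence and uniqueness statements and part (1) of Theorem \ref{th1} hold.
\end{prop}
\begin{proof}
\textbf{Step one. Viscous solutions.}
Let $\nu,\kappa>0$. A solution $(u,n)\in C_T(H^s\times H^s(\cH))$ exists for a time that depends only on $\nu$ and the norm of the data. We recall the argument, which is that of \cite{M08}. Let $v$ range over a ball of divergence-free fields in $L^\infty_T(H^s)\cap L^2_T(H^{s+1})$, and let $1+n$ solve the Fokker--Planck equation with velocity $v$. By \eqref{fp} with $\alpha=s$ and Lemma \ref{hardy}, $\|\tau(n)\|_{L^2_T(H^s)}\le CT^{1/4}$. Also $\|v\cdot\nabla v\|_{L^2_T(H^{s-1})}\le CT^{1/2}$. So for small $T$, solving the Stokes system with force $\kappa\dv\tau(n)-v\cdot\nabla v$ maps a large ball into itself. The $L^2$ estimates for differences carry the same powers of $T$, so the map contracts in $L^\infty_T(L^2)\cap L^2_T(H^1)$.

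If $\kappa=0<\nu$, solve the Navier--Stokes equations first and then use \eqref{fp} with $\alpha=s-1$.

\textbf{Step two. Uniform bounds.}
Fix $s_0\in(1+\frac d2,s)$, and put $N_{\alpha,\omega}^2=\|u\|_{H^{\alpha,\omega}}^2+\kappa\|n\|^2_{H^{\alpha,\omega}(\cH)}$ and $N_\alpha=N_{\alpha,1}$. Consider any solution with $\nu\ge0$, $Z\in C_T(\cZ^s)$ and $N_{s_0}\le M$ on $[0,T]$. The pair $(\Delta_ju,\Delta_jn)$ solves \eqref{lin2} with
\[
f_j=[u\cdot\nabla,\Delta_j]u,\qquad F_j=[u\cdot\nabla,\Delta_j]n+\nabla_R^*\big(([\Delta_j,n]\nabla u)R\big).
\]
By \eqref{p2},
\[
\|f_j\|_{L^2}+\sqrt\kappa\|F_j\|_{L^2(\cV')}\le CM\big(u_j^\sharp+\sqrt\kappa\,n_j^\sharp\big).
\]
Apply Proposition \ref{key}, multiply by $\omega_j^24^{js}$, sum in $j$ and use Gronwall's inequality. This gives $N_{s,\omega}(t)\le CN_{s,\omega}(0)$. Next use \eqref{fp} with $\alpha=s-1$, first with $\omega\equiv1$ and then with $\omega$. We obtain
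\begin{equation}\label{tame}
\|Z\|_{L^\infty_T(\cZ^{s,\omega})}+\|n\|_{L^2_T(H^{s-1,\omega}(\cV))}\le C(K,M,T)\|Z_0\|_{\cZ^{s,\omega}} .
\end{equation}

Now take $M^2=N_{s_0}(0)^2+1\le C(K)$ and $T\le1$. Then \eqref{tame} gives $\|Z\|_{\cZ^s}\le C(K)$. The plain energy estimate for one block gives
\[
\frac d{dt}\big(\|\Delta_ju\|_{L^2}^2+\kappa\|\Delta_jn\|^2_{L^2(\cH)}\big)\le C_j(K)\big(1+\kappa\|\nabla_R\Delta_jn\|_{L^2(\cH)}\big)-\kappa\|\nabla_R\Delta_jn\|^2_{L^2(\cH)}\le C'_j(K).
\]
Hence $N_{s_0}(t)^2\le N_{s_0}(0)^2+C_J(K)t+C(K)4^{-J(s-s_0)}$ for every $J$. Choose $J$ and then $T=T(K)$ so that the last two terms add up to at most $\frac12$. By continuity, $N_{s_0}\le M$ persists on $[0,T]$. Thus \eqref{tame} holds there with a constant $C(K)$, and the viscous solutions extend to $[0,T]$.

\textbf{Step three. Differences and uniqueness.}
Take two elements of $\cD_K$, labelled so that $\kappa_1\le\kappa_2$. Suppose they have solutions with $\|Z^i\|_{C_T(\cZ^s)}\le M$, where $T$ is now arbitrary. Then $v=u^1-u^2$ and $g=h^1-h^2$ solve \eqref{lin2} with coefficients $u^1,h^1,\nu_1,\kappa_1$ and
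\begin{align*}
f&=-v\cdot\nabla u^2+(\nu_1-\nu_2)\Delta u^2+(\kappa_1-\kappa_2)\dv\tau(n^2),\\
F&=\nabla_R^*(\nabla u^2Rg)-v\cdot\nabla n^2 .
\end{align*}
Let $y=\|v\|_{H^{s-2}}+\sqrt{\kappa_1}\|g\|_{H^{s-2}(\cH)}$. We have $s>2$ and $\sqrt{\kappa_1}\|n^i\|_{H^s(\cH)}\le M$ for $i=1,2$. So \eqref{p4} and Lemma \ref{hardy} give
\[
\|f\|_{H^{s-2}}+\sqrt{\kappa_1}\|F\|_{H^{s-2}(\cV')}\le C\big(y+|\nu_1-\nu_2|+|\kappa_1-\kappa_2|\,\|n^2\|_{H^{s-1}(\cV)}\big).
\]
Applying $\Delta_j$ creates the commutators $[u^1\cdot\nabla,\Delta_j]v$, $[u^1\cdot\nabla,\Delta_j]g$ and $[\Delta_j,n^1]\nabla v$. By \eqref{p4} they contribute at most $Cy$ to this bound. Proposition \ref{key}, \eqref{tame} and Gronwall's inequality now give
\begin{equation}\label{diff}
\sup_{[0,T]}y\le C(K,M,T)\big(y(0)+|\nu_1-\nu_2|+|\kappa_1-\kappa_2|\big).
\end{equation}
Testing the equation of $g$ against $g$ gives in addition
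\begin{equation}\label{diffg}
\|g\|_{C_T(L^2(\cH))}\le C\big(\|g(0)\|_{L^2(\cH)}+\|v\|_{C_T(H^{s-1})}\big).
\end{equation}
These two estimates imply uniqueness.

\textbf{Step four. Convergence.}
Consider a convergent sequence in $\cD_K$ whose solutions $Z^m$ exist on $[0,T(K)]$. By \eqref{tame}, $Z^m$ is bounded in $L^\infty_T(\cZ^{s,\omega})$ for some weight with $\omega_j\to\infty$. By \eqref{diff}, $u^m$ is Cauchy in $C_T(H^{s-2})$, hence in $C_T(H^s)$. By \eqref{diffg}, $n^m$ and $\sqrt{\kappa_m}\,n^m$ are Cauchy in $C_T(L^2(\cH))$. The weighted bound then makes $Z^m$ Cauchy in $C_T(\cZ^s)$. The bound in $L^2_T(H^{s-1}(\cV))$ lets us pass to the limit in $\tau$, so the limit solves \eqref{sys}. Taking fixed data and $\nu_m\to0$ gives existence for $\nu=0$.
\end{proof}

\begin{prop}\label{loc2}
The existence and uniqueness statements and part (1) of Theorem \ref{th2} hold. Moreover, for every weight,
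\begin{equation}\label{tame2}
\|(u,h)\|_{\tilde L^\infty_T(\mathcal B^{s,\omega})}\le C(K)\|(u_0,h_0)\|_{\mathcal B^{s,\omega}} .
\end{equation}
\end{prop}
\begin{proof}
\textbf{Step one. Existence and uniform bounds.}
Choose a weight with $\omega_j\to\infty$ and $K_\omega=\|(u_0,h_0)\|_{\mathcal B^{s,\omega}}<\infty$. Let $\mathcal C$ be the set of divergence-free $v$ such that
\[
\|v\|_1\le C_1K,\qquad\|v\|_\omega\le C_1K_\omega,\qquad\|\partial_tv\|_{L^\infty_T(B^{s-2}_{p,r})}\le C_2 .
\]
For $v\in\mathcal C$, solve \eqref{lin} with $F=G=0$. If $C_1K\sqrt T$ is small, \eqref{b1} gives $\|h\|_1\le2K$ and $\|h\|_\omega\le2K_\omega$. By \eqref{b2} and the equation, $u\in\mathcal C$ for suitable $C_1$, $C_2(K)$ and $T(K)$.

The set $\mathcal C$ is convex. It is compact in $C([0,T];C^1_{\rm loc})$, because its high frequencies are uniformly small in $W^{1,\infty}$ and its low frequencies are equicontinuous. If $v^m\to v$ in this topology, the flows converge locally uniformly. By \eqref{mild}, $h^m(t,x)\to h(t,x)$ boundedly in $\cL^q$. So every limit point of $u^m$ solves \eqref{lin}, and it equals $u$ by uniqueness. Thus $v\mapsto u$ is continuous, and the Schauder--Tychonoff theorem gives a fixed point. Each block of the solution is continuous in time and $r<\infty$, so $(u,h)\in C_T(\mathcal B^s)$.

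Lemma \ref{besov} with $v=u$ gives \eqref{tame2}. For part (1), use the same lemma with $\omega_j=2^{(j+1)(\gamma-s)}$ on successive intervals whose length depends only on $K$ and $\gamma$.

\textbf{Step two. Differences and uniqueness.}
Let $(u_i,h_i)$, $i=1,2$, be solutions with parameters $\nu_i,\kappa_i$, bounded by $M$ in $C_T(\mathcal B^s)$. Let $T$ be small in terms of $M$. Write $\mathbb P\dv\tau=\dv\mathcal S\tau$, where $\mathcal S\tau=\tau-(\Delta^{-1}\dv\dv\tau)I$. With $X_i$ the flow of $u_i$ and $a_i=(\nabla X_i)^{-1}$, put
\[
v_i=u_i\circ X_i,\quad\Phi_i=\nabla v_i\,a_ia_i^T,\quad\Sigma_i=\big((\mathcal S\tau(h_i))\circ X_i\big)a_i^T,\quad\Pi_i=\Pi(u_i,u_i)\circ X_i .
\]
Changing variables in the weak formulation gives $\partial_tv_i=\dv(\nu_i\Phi_i+\kappa_i\Sigma_i)+\Pi_i$. Let $\delta$ denote the difference between the indices $1$ and $2$. Then
\begin{equation}\label{lag}
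(\partial_t-\nu_1\Delta)\delta v=\dv\big(\nu_1\delta(\Phi-\nabla v)+\kappa_1\delta\Sigma\big)+\delta\Pi+\dv(\delta\nu\,\Phi_2+\delta\kappa\,\Sigma_2).
\end{equation}

Set $\mathfrak d=\|\delta v\|_{L^p_T(W^{1,p})}$. Since $\partial_tX_i=v_i$ and $|a_i-I|\le CT$,
\[
\|\delta X\|_{L^p_T(W^{1,p})}+\|\delta(\Phi-\nabla v)\|_{L^p_T(L^p)}\le CT\mathfrak d .
\]
We have $\nabla u_i\circ X_i=\nabla v_i\,a_i$, and $h_i$ is bounded in $L^\infty(\cL^q)$. So \eqref{mild}, Lemma \ref{semi} and Young's inequality in time give
\[
\|\delta(h\circ X)\|_{L^p_T(L^p(\cL^q))}\le C\|\delta h_0\|_{L^p(\cL^q)}+C\sqrt T\,\mathfrak d .
\]
By Lemmas \ref{conj} and \ref{hardy}, $\|\delta\Sigma\|_{L^p_T(L^p)}$ obeys the same bound. The fields $\Pi(u,u)$ and $\nabla\Pi(u,u)$ are Fourier multipliers of degree $0$ applied to $u\cdot\nabla u$ and $\tr(\nabla u)^2$, which lie in the algebra $B^{s-1}_{p,r}$. Hence Lemma \ref{conj} gives $\|\delta\Pi\|_{L^p_T(W^{1,p})}\le C\mathfrak d$.

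Let $\mathcal T_\nu G=\int_0^te^{\nu(t-t')\Delta}\dv G\,dt'$. By maximal $L^p$ regularity of the heat equation and scaling, $\nu\mathcal T_\nu$ maps $L^p_T(L^p)$ to $L^p_T(W^{1,p})$ with norm bounded uniformly in $\nu,T\le1$. Apply this to \eqref{lag}, use $\kappa_1\le\nu_1$, and absorb $C\sqrt T\,\mathfrak d$. The result is
\begin{equation}\label{diff2}
\mathfrak d\le C\Big(\|\delta u_0\|_{W^{1,p}}+\|\delta h_0\|_{L^p(\cL^q)}+\|\mathcal T_{\nu_1}(\delta\nu\,\Phi_2+\delta\kappa\,\Sigma_2)\|_{L^p_T(W^{1,p})}\Big).
\end{equation}
For equal data and parameters this gives uniqueness on a short interval, and then everywhere by iteration. We decrease $T(K)$ if necessary, so that \eqref{diff2} applies on $[0,T(K)]$.
\end{proof}

\section{Inviscid limit}

\textbf{The proof of Theorem \ref{th1}.}
Part (1) is Proposition \ref{loc1}. Part (2) follows from Step four of its proof and uniqueness.

For part (3), let $M=1+\|Z^0\|_{C_{T_*}(\cZ^s)}$. By Lemma \ref{micro} there is $K'\ge M$ with the following property: if $t\le T_*$ and $\|Z^\nu\|_{C_t(\cZ^s)}\le M$, then $(\nu,\kappa,u^\nu(t),h^\nu(t))\in\cD_{K'}$. Suppose that $Z^\nu\to Z^0$ in $C_t(\cZ^s)$, which is true for $t=0$. Then for small $\nu$ the states at time $t$ lie in $\cD_{K'}$ and converge there. Part (2) extends existence and convergence up to time $\min(t+T(K'),T_*)$. After finitely many steps we get $e_0(\nu)\to0$.

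Estimate \eqref{diff} on $[0,T_*]$ gives $e_2(\nu)\le C\nu$. The other rates follow by interpolation. \hfill$\Box$

\medskip
\noindent\textbf{The proof of Theorem \ref{th2}.}
By Proposition \ref{loc2}, only parts (2) and (3) remain.

\textbf{Step one. Continuous dependence.}
Let $(\nu_m,\kappa_m,u_0^m,h_0^m)\to(\nu,\kappa,u_0,h_0)$. Apply \eqref{diff2} with index $1$ for the $m$th solution and index $2$ for the solution $(u,h)$ of the limit problem. If $\nu>0$, the last term of \eqref{diff2} clearly tends to zero. If $\nu=0$, then $\kappa=0$ and $|\delta\kappa|\le\delta\nu=\nu_m$. The term again tends to zero, because $\nu_m\mathcal T_{\nu_m}G\to0$ for smooth $G$, and hence for every fixed $G\in L^p_T(L^p)$. Thus $u^m\circ X^m\to u\circ X$ and $X^m-X\to0$ in $L^p_T(L^p)$. As $u$ is Lipschitz, $u^m\to u$ in $L^p_T(L^p)$.

Since $\partial_tu^m$ is bounded in $L^\infty_T(B^{s-2}_{p,r})$, each block of $u^m$ converges in $C_T(L^p)$. By \eqref{tame2} with a weight tending to infinity, $u^m\to u$ in $\tilde L^\infty_T(B^s_{p,r})$. In particular $X^m\to X$ and $\nabla u^m\circ X^m\to\nabla u\circ X$ uniformly.

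By \eqref{mild}, $h^m\circ X^m\to h\circ X$ in $C_T(L^p(\cL^q))$. Also $h\circ X^m\to h\circ X$ in that space, because the flows preserve measure and $h([0,T])$ is compact in $L^p(\cL^q)$. Hence $h^m\to h$ in $C_T(L^p(\cL^q))$, and \eqref{tame2} upgrades this to convergence in $\tilde L^\infty_T(B^{s-1}_{p,r}(\cL^q))$. Uniformity in $(\nu,\kappa)$ follows because the parameter set is compact.

\textbf{Step two. Inviscid limit.}
Proposition \ref{loc2}, applied with $h_0=0$ on successive intervals, shows that $u^0\in\tilde L^\infty_{T_*}(B^s_{p,r})$. By the linear estimate \eqref{b1}, the solution $(u^0,h^0)$ with $\nu=\kappa=0$ then lies in $C_{T_*}(\mathcal B^s)$. Put $K'=1+\|(u^0,h^0)\|_{C_{T_*}(\mathcal B^s)}$. Part (3) follows by applying part (2) on successive intervals of length $T(K')$, as in the previous proof. \hfill$\Box$

\section{Sharpness of the hypotheses}

\textbf{The proof of Theorem \ref{th3}.}
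In case (2) we put $p=q=r=2$, so that $k(q-1)\le1$ in both cases. Then $(R_1R_2)_+/z\notin\cL^{q'}$. Hence, for every $\varepsilon>0$,
\begin{equation}\label{unb}
\sup\big\{\tau_{12}(\varphi):0\le\varphi\in C_c^\infty(B),\ \|\varphi\|_{\cL^q}\le\varepsilon\big\}=\infty .
\end{equation}
Suppose that all the data in question have solutions with $\|u\|_{L^\infty_T(B^s_{p,r})}\le M$. We contradict \eqref{unb}. Below $u_0=0$, the constants $C$ do not depend on $\varphi$ or $N$, and $o(1)$ refers to $N\to\infty$ with $\varphi$ fixed.

Fix a nonzero $a\in C_c^\infty(\R^d)$ with $a\ge0$. Put
\[
a_N=a\,(1+\cos Nx_1),\qquad\phi_N=N^{-1}(\partial_2,-\partial_1,0,\dots,0)(a\cos Nx_1).
\]
Then $\dv\phi_N=0$ and $\nabla\phi_N=Na\cos(Nx_1)\,e_2\otimes e_1+O(1)$. We also have $\|a_N\|_{B^\alpha_{p,r}}\le CN^\alpha$ for $\alpha>0$, and $|\int w\cdot\phi_N|\le CN^{-\alpha}\|w\|_{B^\alpha_{p,r}}$ for all real $\alpha$. Testing the velocity equation against $\phi_N$ gives
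\begin{equation}\label{test}
\kappa\Big|\int_0^t\!\!\int\tau(h):\nabla\phi_N\,dx\,dt'\Big|\le CN^{-s}\big(1+\nu N^2t+Nt\big).
\end{equation}

Let $h^\varphi$ solve \eqref{mild} with the velocity $u$ and the $x$-independent datum $\varphi$. By Lemma \ref{semi}, $|h^\varphi-\varphi|\le C_\varphi\sqrt t$. Suppose that $t_N\to0$ and that $|X(t,x)-x|=o(1/N)$ uniformly for $t\le t_N$. Then, uniformly for $t\le t_N$,
\begin{equation}\label{main}
\int(a_N\circ X^{-1})\,\tau(h^\varphi):\nabla\phi_N\,dx=N\Big(\frac12\|a\|_{L^2}^2\,\tau_{12}(\varphi)+o(1)\Big).
\end{equation}

\textbf{Case (1).}
Take $h_0=N^{1-s}a_N\varphi$, with $\varphi$ as in \eqref{unb}. Its norm is at most $C\varepsilon\le K$ for small $\varepsilon$. Then $h=N^{1-s}(a_N\circ X^{-1})h^\varphi$. With $t_N=N^{-2}$ we have $|X(t,x)-x|\le CN^{-2}$. So \eqref{test} and \eqref{main} give $\kappa\tau_{12}(\varphi)\le C$, contrary to \eqref{unb}.

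\textbf{Case (2).}
Fix $0\le\varphi_0\in C_c^\infty(B)$ with $\int\varphi_0\,d\mu=1$. Fix $b\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near the support of $a$. With $\varphi$ as in \eqref{unb} and $\varepsilon=1$, take
\[
\nu=t_N=\frac1N,\qquad h_0=1-b+b\varphi_0+N^{-s}a_N\varphi .
\]
For $N$ large in terms of $\varphi$, these data satisfy \eqref{M1} and $\|Z_0\|_{\cZ^s}\le K$, with $K$ independent of $\varphi$.

By \eqref{fp} and Lemma \ref{hardy}, $\|u(t)\|_{L^2}\le\int_0^t\|\dv\tau(n)\|_{L^2}\,dt'\le C\sqrt t$. Interpolation gives $\|u\|_{L^\infty}=o(1)$ on $[0,t_N]$, so \eqref{main} applies. For $t\le t_N$ and $x$ in the support of $a$,
\[
h=e^{-t\cA}\varphi_0+g+N^{-s}(a_N\circ X^{-1})h^\varphi,\qquad g=h^{\varphi_0}-e^{-t\cA}\varphi_0 .
\]
The first term is independent of $x$ and does not contribute to \eqref{test}. The function $g$ solves the second equation of \eqref{lin} with $v=u$, zero datum, and
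\[
F=\nabla_R^*(\nabla u\,R\varphi_0),\qquad G=\nabla u\,R\,(e^{-t\cA}\varphi_0-\varphi_0).
\]
Choose $q_1$ with $k(q_1-1)>1$. Since $\varphi_0\in C_c^\infty(B)$, the norms of $F$ and $G$ in $B^{s-1}_{2,2}(\cL^{q_1})$ are at most $C$ and $Ct$, respectively. By \eqref{b1} and Lemma \ref{hardy}, $\|\tau(g)\|_{H^{s-1}}\le Ct$. So the contribution of $g$ to \eqref{test} at $t=t_N$ is at most $CN^{2-s}t_N^2=CN^{-s}$. Now \eqref{test} and \eqref{main} give $\tau_{12}(\varphi)\le C$, again contrary to \eqref{unb}. \hfill$\Box$

\end{document}
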